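\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{mainTheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\Nm}{\mathrm N}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\HH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator*{\res}{res}

\begin{document}
\title{An explicit power saving for the divisor function along sums of two biquadrates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the sum of $d(m^4+n^4)$ over $0<m^4+n^4\le N$ with a remainder $O(N^{13/28+\eps})$, improving on work of Leung and Pandey. The proof combines two dimensional Dirichlet approximation with the large sieve. It rests on a spacing problem for $\mathrm{SL}_2(\Z[\zeta_8])$, which we solve by counting binary cubic forms whose Hessian has large content.
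\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of results}

Write $d(n)$ for the number of positive divisors of $n$. To sum $d$ over a sequence of integers of size $N$ by the hyperbola method, one must know how the sequence is distributed to moduli up to $N^{1/2}$. The values of a binary quartic form supply only about $N^{1/2}$ terms, so the largest moduli divide about one term each. A power saving therefore requires cancellation between different moduli. We obtain such cancellation with the following exponent.

\begin{mainTheorem}\label{thm1}
Let $\kappa$ be the area of the region $x_1^4+x_2^4\le1$. Let $\rho(q)$ be the number of solutions of $x_1^4+x_2^4\equiv0\pmod q$, and define $c_{-1},c_0$ by
\[
Z(s):=\sum_{q\ge1}\frac{\rho(q)}{q^{2+s}}=\frac{c_{-1}}s+c_0+O(s)\qquad(s\to0^+).
\]
Then for every $\eps>0$ and $N\ge1$,
\[
\sum_{\substack{m,n\in\Z\\0<m^4+n^4\le N}}d(m^4+n^4)
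=\kappa N^{\frac12}\bigl(c_{-1}\log N+2(c_0-c_{-1})\bigr)+O_\eps\bigl(N^{\frac12-\frac1{28}+\eps}\bigr).
\]
\end{mainTheorem}

Daniel \cite{D}, building on Greaves's work on cubic forms \cite{G}, obtained the leading term with a remainder $O(N^{1/2}\log\log N)$. Leung and Pandey \cite[Theorem 1]{LP} proved the formula with a remainder $O(N^{1/2-\delta})$ for an unspecified $\delta>0$. They deduce it from a smoothed estimate which saves $X^{1/236}$, where $X=N^{1/4}$, so the value of $\delta$ coming from their argument is at most $1/944$. Theorem \ref{thm1} allows every $\delta<1/28$, and its proof does not use their results.

We do not determine the true size of the remainder. Square root cancellation would correspond to $O(N^{1/4+\eps})$, and we neither prove nor disprove that bound.

Theorem \ref{thm1} is deduced from an estimate over $K=\mathbb Q(\zeta)$, where $\zeta^4=-1$. Put $\OO=\Z[\zeta]$ and $V=\Z+\Z\zeta$, so that the norm of $m+n\zeta\in V$ is $m^4+n^4$. For a nonzero ideal $\fa$ let $\iota(\fa)=[V:V\cap\fa]$. The remaining notation is explained in \S\ref{sec:notation}.

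\begin{mainTheorem}\label{thm2}
Let $\Phi\in C_c^\infty(K_\infty^\times\times(V_\R\setminus\{0\}))$ and let $\fg\subset\OO$ be a squarefree ideal. Suppose that $X\ge1$, that $1\ll X_1\ll X^{1/2}$, and that $t$ is real with $|t|\le X^{1/7}$. Write $\Phi_t(x,v)=\Phi(x,v)(\Nm v)^{it}$. Then
\[
\sum_{\substack{x\in\OO,\ y\in\fg\\xy\in V}}\Phi_t\Bigl(\frac x{X_1},\frac{xy}X\Bigr)
=X^2\sum_{0\ne x\in\OO}\frac1{\iota(x\fg)}\int_{V_\R}\Phi_t\Bigl(\frac x{X_1},v\Bigr)\,dv+O\bigl(X^{2-\frac17+\eps}\bigr).
\]
The implied constant depends on $\eps$, on the support of $\Phi$ and on finitely many of its derivatives, but not on $\fg$ or $t$.
\end{mainTheorem}

The case $\fg=\OO$, $t=0$ concerns the sum treated in \cite[Theorem 2]{LP}, with $1/7$ in place of $1/236$. That theorem also allows congruence conditions on $x$ and $y$, which we do not consider. Because of the uniformity in $t$ and $\fg$, neither the sharp cutoff nor the imprimitive pairs $(m,n)$ cost anything in the exponent of Theorem \ref{thm1}.

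\subsection{Sketch of proof and discussion of argument}
This subsection is informal and is not used later. Following \cite{LP}, we count $x,y\in\OO$ of size $X^{1/2}$ for which two of the four coordinates of $xy$ vanish. Leung and Pandey detect these two equations with a version of the delta method of \cite{LRV}, and find their saving in the $L$-functions of cubic fields. We use neither tool.

Instead we insert a weight which confines the two coordinates to size $Y=X/T$. This does not alter the count, which is the integral of an exponential sum $\Theta(u)$ over a two dimensional torus. Once the main term is removed, the expected size of $\Theta(u)$ is $X^2/T$. So we save a factor $T$ if we can confirm this size on average. The device goes back to van der Corput, and in this form it is close to the averaging along unipotent subgroups in Venkatesh's work \cite{V}.

By Dirichlet's theorem, $u$ is close to a point $a/q$ with $a\in V$ and $q\ll Q=Y^{2/3}$. (Heath-Brown and Pierce \cite{HP} also combine such approximations with positivity.) Poisson summation in $x$ and $y$, as in \cite{LP}, turns $\Theta(a/q)$ into a trigonometric polynomial on a four dimensional torus, evaluated at $\bar a/q$. There are $Q^3$ such points, and the polynomial has $R^4$ frequencies, where $R=TY^{1/3}$. If the points are well spaced, the large sieve gives the expected average as long as $R^4\le Q^3$. This condition is $T\le X^{1/7}$.

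The heart of the paper is the proof that the points are well spaced on average. As in the second spacing problem of Bombieri and Iwaniec \cite{BI} (see also \cite{H}), two nearby points give a unimodular matrix with a small lower left entry $\gamma$. Here $\gamma\in\OO$, and we read its four coordinates as a binary cubic form. Its Hessian turns out to be divisible by the product of the two denominators. Forms with this property can be counted up to a factor $X^\eps$. The forms with vanishing Hessian come from clusters of points $a/q$ on rational lines of small height, and we avoid these clusters by always choosing $q$ minimal.

\section{Notation}\label{sec:notation}

Let $K_\infty=K\otimes\R\cong\mathbb C^2$, with components $x^{(1)},x^{(2)}$. Put $|x|=\max_i|x^{(i)}|$ and $\Nm x=|x^{(1)}x^{(2)}|^2$. A \emph{box} of radii $r_1,r_2$ is a product of two discs with these radii. Let $V_\R=\R+\R\zeta$. Both components of $v\in V_\R$ have size $\asymp|v|$. Lebesgue measures are normalized so that $\OO$ and $V$ have covolume $1$, and $d^\times x=dx/\Nm x$.

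Let $\la x\ra$ be the coefficient of $\zeta^3$ in $x$. Put $\psi(x)=e^{2\pi i\la x\ra}$ and $\hat f(\xi)=\int f(x)\psi(-\xi x)\,dx$. Under the pairing $\la xy\ra$, the dual of a fractional ideal $\fa$ is $\fa^{-1}$. We shall often use that
\begin{equation}\label{iso}
\la vv'\ra=0\qquad(v,v'\in V_\R).
\end{equation}
Determinants of pairs in $V$ refer to the basis $1,\zeta$. The \emph{content} of an integral vector or form is the greatest common divisor of its coordinates, and \emph{primitive} means of content $1$. Recall that $\OO$ is a principal ideal domain.

We fix a small $\eps>0$, and write $A\lessapprox B$ for $A\ll X^{O(\eps)}B$. A quantity is \emph{negligible} if it is $O_A(X^{-A})$ for every $A$. Implied constants may depend on $\eps$ and on the supports of the smooth weights, and they depend at most polynomially on finitely many derivatives of these weights.

\section{Preliminary lemmas}

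\subsection{Ideals and the submodule $V$}

\begin{lemma}\label{box}
Let $\fa$ be a nonzero fractional ideal. A box of radii $r_1,r_2$ contains $O(1+r_1^2r_2^2/\Nm\fa)$ points of $\fa$. If it is centred at $0$, it contains $O(r_1^2r_2^2/\Nm\fa)$ nonzero points of $\fa$.
\end{lemma}
\begin{proof}
Nonzero elements of $\fa$ have norm at least $\Nm\fa$. So a box with $16r_1^2r_2^2<\Nm\fa$ contains at most one point, and it contains no nonzero point if it is centred at $0$. Cover a larger box by boxes of this kind.
\end{proof}

We shall also apply the lemma to regions $\{|x|\le X^C,\ \Nm x\le U\}$ with $U\ge X^{-C}$. Such a region is covered by $O_C(\log X)$ boxes centred at $0$ with $r_1^2r_2^2\ll U$.

\begin{lemma}\label{cyclic}
If an ideal $\fd\subset\OO$ contains a primitive element of $V$, then $\OO/\fd\cong\Z/(\Nm\fd)\Z$. In particular $\fd\cap\Z=(\Nm\fd)\Z$ and $\iota(\fd)=\Nm\fd$, and the norm maps the ideal divisors of $\fd$ bijectively to the positive divisors of $\Nm\fd$.
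\end{lemma}
\begin{proof}
If $m+n\zeta\in\fd$ with $\gcd(m,n)=1$, then $n$ is invertible modulo $\fd$. Hence $\zeta$ is congruent to a rational integer, and $\Z\to\OO/\fd$ is onto.
\end{proof}

\subsection{A large sieve inequality with parameters}

\begin{lemma}\label{sieve}
Let $\Omega$ be a finite measure space, with measurable maps $\xi:\Omega\to K_\infty$ and $\tau:\Omega\to[0,1]^r$. Let $b_\nu(\tau)$ be smooth functions indexed by the elements $\nu$ of a fractional ideal $\fn$ with $|\nu|\le R$. Suppose that $\sum_\nu|\partial^{\mathbf j}b_\nu(\tau)|^2\le\mathcal B^2$ for all $\tau$ and all $\mathbf j\in\{0,1\}^r$. Then
\[
\int_\Omega\Bigl|\sum_\nu b_\nu(\tau(\omega))\psi(-\nu\xi(\omega))\Bigr|\,d\omega
\ll_r\mathcal B\Bigl(\frac{R^4}{\Nm\fn}\,\mathcal C\Bigr)^{1/2},
\]
where
\[
\mathcal C=\iint_{\Omega^2}\#\{k\in\fn^{-1}:|\xi(\omega)-\xi(\omega')+k|\le1/R\}\,d\omega\,d\omega'.
\]
\end{lemma}
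\begin{proof}
Remove the absolute value by inserting a factor $f(\omega)$ with $|f|\le1$. Apply the fundamental theorem of calculus in each coordinate of $\tau$, and absorb the resulting conditions on $\tau(\omega)$ into $f$. This reduces us to constant coefficients $b_\nu$ of $\ell^2$ norm at most $\mathcal B$.

Choose a Schwartz function $F\ge0$ with $F\ge1$ on the unit ball and with $\hat F$ supported in that ball. By Cauchy--Schwarz, the square of the sum is at most
\[
\mathcal B^2\sum_{\nu\in\fn}F(\nu/R)\Bigl|\int_\Omega f(\omega)\psi(-\nu\xi(\omega))\,d\omega\Bigr|^2.
\]
Expand the square and apply Poisson summation in $\nu$.
\end{proof}

\subsection{Binary cubic forms and their Hessians}
For $h\in\OO$, the integers $h_j=\la h\zeta^j\ra$ with $0\le j\le3$ are the coordinates of $h$ in reverse order. For $v=v_0+v_1\zeta\in V$, let $\HH_h(v)$ be the determinant of the bilinear form $(v',v'')\mapsto\la hvv'v''\ra$ on $V$. Thus
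\[
\HH_h(v)=(h_0h_2-h_1^2)v_0^2+(h_0h_3-h_1h_2)v_0v_1+(h_1h_3-h_2^2)v_1^2.
\]
Up to a constant, this is the Hessian of the cubic form $\la hv^3\ra$. For a quadratic form $P$, we write $\|P\|$ for the largest absolute value of a coefficient.

\begin{lemma}\label{hessian}
Let $H\ge1$ and $U>0$. The number of primitive $h\in\OO$ with $|h|\le H$, such that $\HH_h=mP$ for an integer $m\ge1$ and a primitive form $P$ with $\|P\|\le U$, is $O(H^{2+\eps}U)$.
\end{lemma}
\begin{proof}
Let $P_0,P_1,P_2$ be the coefficients of $P$. Direct substitution gives
\[
P_2h_0-P_1h_1+P_0h_2=P_2h_1-P_1h_2+P_0h_3=0.
\]
The $2\times2$ minors of this linear system are quadratic in $P$, and they include $P_0^2$, $P_2^2$ and $P_1^2-P_0P_2$. So they are coprime, and the largest has size $\asymp\|P\|^2$. Hence $h$ lies in a rank two lattice of determinant $\asymp\|P\|^2$. This lattice has $O(1+H^2/\|P\|^2)$ primitive vectors of size at most $H$, since either it has no two independent vectors of that size or the usual area bound applies. Summing over $\|P\|\le\min(U,H)$ gives $O(H^2U)$.

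It remains to treat the dyadic ranges $|h|\asymp H_1\ll H$ and $\|P\|\asymp U_1$, where $H\le U_1\le U$. Here $m\ll H_1^2/U_1\ll H_1$. Fix $m$.

At a prime $p\mid m$, one of $h_0,h_3$ is a unit, because $h$ is primitive. If $h_0$ is a unit, then $h_0,h_1$ determine $h_2,h_3$ modulo the $p$-part of $m$, and the other case is symmetric. So $h$ lies in one of $O(m^{2+\eps})$ classes modulo $m$.

Next, $h$ lies in one of $O(U_1^2/m^2)$ cubes of side $m$. To see this, suppose first that $|h_0|\gg H_1$. There are $O(H_1^2/m^2)$ squares of side $m$ available for $(h_0,h_1)$. Once one is chosen, the bound $\|\HH_h\|\ll mU_1$ confines $h_2$, and then $h_3$, to intervals of length $O(mU_1/H_1)$. The case $|h_3|\gg H_1$ is symmetric. If $|h_0|$ and $|h_3|$ are both at most a small constant times $H_1$, then $mU_1\gg\|\HH_h\|\gg H_1^2$, and the trivial count $O(H_1^4/m^4)$ of cubes suffices.

Each $m$ therefore contributes $O(m^\eps U_1^2)$. Summing over $m$ and the dyadic ranges completes the proof.
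\end{proof}

\section{Setup for proof of Theorem \ref{thm2}}\label{sec:setup}

Let $X_1,\fg,t$ be as in Theorem \ref{thm2}. We may assume that $X$ is large. Put
\[
T=X^{1/7},\qquad Y=X/T=T^6.
\]
Take $\phi\in C_c^\infty(K_\infty^\times)$ and $W_0\in C_c^\infty(V_\R\setminus\{0\})$, and put $W(v)=(\Nm v)^{it}W_0(v)$. Fix $\omega_0\in C_c^\infty(\R^2)$ with $\omega_0(0)=1$, and define
\[
w(\mu_0+\mu_1\zeta+\mu_2\zeta^2+\mu_3\zeta^3)=W(\mu_0+\mu_1\zeta)\,\omega_0(T\mu_2,T\mu_3).
\]
This function is supported in a fixed compact subset of $K_\infty^\times$, and
\begin{equation}\label{wbounds}
\|w\|_1\ll T^{-2},\qquad\|w\|_2\ll T^{-1},\qquad\hat w(\xi)\ll_AT^{-2}(1+|\xi|/T)^{-A}.
\end{equation}
For $u\in V_\R/V$ put
\[
\Theta(u)=\sum_{x\in\OO,\ y\in\fg}\phi(x/X_1)\,w(xy/X)\,\psi(uxy).
\]

\begin{proposition}\label{L1}
If $\int W=0$, then $\int_{V_\R/V}|\Theta(u)|\,du\lessapprox X^2/T$.
\end{proposition}

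\subsection{Proof of Theorem \ref{thm2}}
By Fourier inversion we may suppose that $\Phi(x,v)=\phi(x)W_0(v)$. Let $S(X;W)$ be the sum to be estimated. By orthogonality, $S(X;W)=\int_{V_\R/V}\Theta(u)\,du$.

The function $W(v)-\frac14W(v/2)$ has the same shape as $W$, and its integral is zero. Proposition \ref{L1} therefore gives
\[
X^{-2}S(X;W)-(2X)^{-2}S(2X;W)\lessapprox X^{-1/7}.
\]
The hypotheses on $X_1$ and $t$ persist when $X$ increases, so we may sum this over $X,2X,4X,\dots$ with $X_1,t,\fg$ fixed. Only finitely many $x$ occur, and for each of them $xy$ runs over a sublattice of $V$ of index $\iota(x\fg)$. Hence
\[
\lim_{k\to\infty}(2^kX)^{-2}S(2^kX;W)=\sum_{x\neq0}\frac{\phi(x/X_1)}{\iota(x\fg)}\int W,
\]
and the theorem follows.\qed

\subsection{Structure of paper}
The rest of this section dissects the torus and transforms $\Theta$ by Poisson summation. In \S\ref{sec:spacing} we solve the spacing problem, and in \S\ref{sec:theta} we use it to prove Proposition \ref{L1}. Theorem \ref{thm1} is deduced in \S\ref{sec:thm1}.

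\subsection{Dissection and Poisson summation}
Until the end of \S\ref{sec:theta} we assume that $\int W=0$. We also assume that $\Nm\fg\ll X^4$, since otherwise $\Theta=0$.

Given $u$, let $q$ be the least positive integer such that $|qu-a|\le T^{-2}$ for some $a\in V$. Write $u=a/q+z$. By Dirichlet's theorem, $q\ll T^4$. By minimality, $q$ is coprime to the content of $a$. We call such a pair $(a,q)$, with $a$ taken modulo $qV$, \emph{reduced}. Its class $a$ has a primitive representative.

\begin{lemma}\label{short}
Every nonzero $v\in\Z a+qV$ satisfies $|v|>q/(2T^2)$.
\end{lemma}
\begin{proof}
Write $v=q'a-qa'$ with $a'\in V$ and $|q'|\le q/2$. If $q'=0$, then $|v|\ge q$. Otherwise the minimality of $q$ gives $T^{-2}<|q'u-a'|\le|v|/q+T^{-2}/2$.
\end{proof}

To a reduced pair we attach
\[
\fd=a\OO+q\OO,\qquad\Delta=\Nm\fd,\qquad\fh=\fg\,(\fg+q\fd^{-1})^{-1},\qquad\fq=q\fd^{-1}\fh\fg^{-1}.
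\]
By Lemma \ref{cyclic}, $\Delta\mid q$ and $\iota(\fd)=\Delta$. As $\fg$ is squarefree, $\fh$ is coprime to $q\fd^{-1}$. We can therefore choose $\bar a\in\fh\fd^{-1}$ with $a\bar a-1\in q\fd^{-1}$.

\begin{lemma}\label{poisson}
We have $\Theta(a/q+z)=\sum_{0\ne n\in\fd\fh^{-1}}\Theta_n$, where
\begin{align}
\Theta_n&=\frac{X^4}{\Nm\fg}\sum_{x\in-\bar an+\fq}\frac{\phi(x/X_1)}{\Nm x}\,\hat w\Bigl(\frac{Xn}{qx}-Xz\Bigr)\label{first}\\
&=\frac{X^4\Delta}{q^4\,\Nm\fh}\sum_{m\in\fd\fg\fh^{-1}}\psi(-mn\bar a/q)\,I(m,n),\label{second}
\end{align}
and
\[
I(m,n)=\int\phi(x/X_1)\,\hat w\Bigl(\frac{Xn}{qx}-Xz\Bigr)\psi(-mx/q)\,d^\times x.
\]
\end{lemma}
\begin{proof}
Poisson summation in $y$ gives
\[
\Theta(u)=\frac{X^4}{\Nm\fg}\sum_{0\neq x\in\OO}\ \sum_{y'\in\fg^{-1}}\frac{\phi(x/X_1)}{\Nm x}\,\hat w\bigl(X(y'/x-u)\bigr).
\]
Put $n=qy'-ax$, which runs over $q\fg^{-1}+a\OO=\fd\fh^{-1}$. For given $n$, the condition on $x\in\OO$ is that $ax+n\in q\fg^{-1}$. The element $-\bar an$ satisfies it. Checking at each prime shows that $\{x\in\OO:ax\in q\fg^{-1}\}=\fq$. This gives \eqref{first}.

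For $z\in V_\R$, the function $\psi(Xz\mu)$ depends only on $\mu_2,\mu_3$. So $\int W=0$ implies that $\hat w(-Xz)=0$, and the term $n=0$ vanishes. Poisson summation in $x$ now gives \eqref{second}.
\end{proof}

\section{The spacing problem}\label{sec:spacing}

Let $Q\ge1$ and $C>0$. Let $\mathcal P$ be a set of reduced pairs $(a,q)$ with $Q\le q<2Q$, such that all nonzero vectors of $\Z a+qV$ have size at least $C$. Let $\mathcal P(\fd)$ consist of the pairs with $a\OO+q\OO=\fd$.

Define $\mathcal N_\fd(H)$ to be the number of triples $((a_1,q_1),(a_2,q_2),\gamma)\in\mathcal P(\fd)^2\times\OO$, with $|\gamma|\le H$, for which there is a matrix satisfying
\begin{equation}\label{matrix}
\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}\in\mathrm{SL}_2(\OO),\qquad
\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}\binom{a_1}{q_1}=\binom{a_2}{q_2}.
\end{equation}
This condition does not depend on the representatives $a_i$, because multiplication by upper unipotent matrices preserves $\gamma$.

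\begin{proposition}\label{spacing}
For $H\ge1$ we have
\[
\sum_\fd\frac{\mathcal N_\fd(H)}{\Nm\fd}\ll(QH)^\eps\Bigl(Q^3+\frac{Q^2H}C+\frac{H^4}{Q^2}\Bigr).
\]
\end{proposition}

The three terms come from the cases $\gamma=0$, $\HH_\gamma=0$ and $\HH_\gamma\ne0$. We begin with some consequences of \eqref{matrix}. Using the matrix and its inverse, we find that
\begin{gather}
\gamma a_1=q_2-\delta q_1,\qquad\gamma a_2=\alpha q_2-q_1,\qquad\delta a_2=a_1+\beta q_2,\label{rel1}\\
\gamma a_1a_2=q_2a_2-q_1a_1-\beta q_1q_2.\label{rel2}
\end{gather}
The first relation shows that $a_1,q_1,q_2,\gamma$ determine $\delta$. Two unimodular matrices with the same bottom row differ by an upper unipotent factor on the left. Hence
\begin{equation}\label{determine}
\text{for given $\gamma,q_1,q_2$, each of $a_1\bmod q_1$ and $a_2\bmod q_2$ determines the other.}
\end{equation}
The same argument over $\OO\otimes\Z_p$ shows that \eqref{determine} holds separately at each prime $p$.

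Take the $a_i$ primitive, and complete them to bases $a_i,e_i$ of $V$ of determinant $1$. We compute $\HH_\gamma(v)$ using the first basis for the rows and the second for the columns. By \eqref{iso}, \eqref{rel1} and \eqref{rel2},
\[
\HH_\gamma(v)=\la\gamma a_1a_2v\ra\la\gamma e_1e_2v\ra-\la\gamma a_1e_2v\ra\la\gamma e_1a_2v\ra=q_1q_2\,\mathcal F(v),
\]
where $\mathcal F$ is the integral quadratic form
\begin{equation}\label{Fform}
\mathcal F(v)=\la\delta e_2v\ra\la\alpha e_1v\ra-\la\beta v\ra\la\gamma e_1e_2v\ra.
\end{equation}

\subsection{The case of vanishing Hessian}
If $\gamma=0$, then $\delta=q_2/q_1$ is a unit, so $q_1=q_2$. By \eqref{determine}, there are $O(Q^3)$ such triples in all.

Suppose that $\gamma\ne0$ and $\HH_\gamma=0$. Then the coordinates of $\gamma$ form a geometric progression. So there are a primitive linear form $\ell$ on $V$ and an integer $k\ne0$, dividing $\gamma$, such that
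\[
\la\gamma vv'v''\ra=k\,\ell(v)\ell(v')\ell(v'')\qquad(v,v',v''\in V).
\]
Let $c\in V$ be a primitive vector in the kernel of $\ell$, so that $|k||c|^3\ll H$. Put $j_i=q_i/\gcd(q_i,\ell(a_i))$. Since $\det(a_i,c)=\pm\ell(a_i)$, we have $j_ic\in\Z a_i+q_iV$. Hence $j_i\ge C/|c|$.

By \eqref{rel1} and \eqref{iso}, $q_i\mid k\ell(a_i)$, so that $j_i\mid k$. Then \eqref{rel1} shows that each $j_i$ divides both $q_1$ and $q_2$. By \eqref{rel2}, $q_1q_2\mid k\ell(a_1)\ell(a_2)$. At a prime dividing both $j_1$ and $j_2$, the valuation of $\ell(a_i)$ is that of $q_i/j_i$. It follows that $j_1j_2\mid k$.

By symmetry we may assume that $j_1\le j_2$. Fix $c,j_1,j_2$. There are $O(Q/\mathrm{lcm}(j_1,j_2))$ choices for $q_1$, then $O(Qj_1)$ choices for $a_1$, and $O(H/(j_1j_2|c|^3))$ choices for $k$. These determine $q_2$ modulo $q_1$ by \eqref{rel1}, hence $q_2$ itself, and then $a_2$. The number of triples, for all $\fd$ together, is therefore
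\[
\ll Q^2H\sum_{0<|c|\ll H}\frac1{|c|^3}\sum_{C/|c|\le j_1\le j_2<2Q}\frac{\gcd(j_1,j_2)}{j_1j_2^2}
\ll Q^{2+\eps}H\sum_{0<|c|\ll H}\frac1{C|c|^2}\ll(QH)^{\eps}\frac{Q^2H}C.
\]

\subsection{The case of nonvanishing Hessian}
Write $(k,l^\infty)$ for the largest divisor of $k$ composed of primes dividing $l$.

\begin{lemma}\label{mult}
Fix $\fd,q_1,q_2$, and fix $\gamma$ with $\HH_\gamma\ne0$. Let $k$ be the content of $\gamma$, and let $l$ be the content of $\mathcal F=\HH_\gamma/(q_1q_2)$. Then the number of pairs $(a_1,a_2)$ occurring in \eqref{matrix} is $O(Q^\eps\Delta\,k\,(k,l^\infty))$, where $\Delta=\Nm\fd$.
\end{lemma}
\begin{proof}
Put $g=\gcd(q_1,q_2)$, a multiple of $\Delta$. By \eqref{rel1}, $\gamma\fd\subset g\OO$. As $\Delta\in\fd$, we get $g/\Delta\mid k$.

We count the $p$-components of $(a_1,a_2)$ for each prime $p$, working over $\Z_p$. Let $p^r\parallel g$ and $p^s\parallel\Delta$, so that $p^{r-s}\mid k$. By symmetry we may suppose that $p^r\parallel q_1$. By \eqref{determine}, it is enough to count $a_1$ modulo $p^r$. Since $a_1\in V\cap\fd$, there are at most $p^{2r-s}=p^sp^{2(r-s)}$ possibilities. This suffices if $p\mid l$ or if $r=s$.

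Now suppose that $p\nmid l$ and $r>s$. We show that there are at most $2p^r=2p^sp^{r-s}$ possibilities, which will prove the lemma. The primitive vectors of $V\cap\fd$ modulo $p^r$ lie on at most $2p^{r-s}$ lines. So it suffices to show that each line carries at most $p^s$ solutions.

Fix one solution $(a_1,a_2)$ and its matrix, and put $D(v,v')=\la\delta vv'\ra$ for $v,v'\in V$. Since $p\mid\gamma$ and $p\nmid l$, formula \eqref{Fform} shows that $D\not\equiv0\pmod p$. By \eqref{rel1}, $D(a_2,\cdot)\equiv0\pmod{q_2}$. Hence $D(e_2,e_2)$ is a $p$-adic unit.

We claim that
\begin{equation}\label{detbound}
p^{s+1}\nmid\det(a_1,a_2).
\end{equation}
Otherwise $a_1\equiv ba_2\pmod{p^{s+1}}$ for some $b\in\Z$. By \eqref{rel1}, $\delta-b$ then annihilates both $a_2$ and $q_2$ modulo $p^{s+1}$, so it annihilates $\Delta$. This gives $\delta\equiv b\pmod p$, and then $D\equiv0\pmod p$ by \eqref{iso}. This contradiction proves \eqref{detbound}.

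Let $(\tau a_1,a_2')$ be a second solution, with $\tau\in\Z_p^\times$. Relation \eqref{rel2} for this solution gives $\la\gamma a_1a_2'e_2\ra\equiv0\pmod{q_1q_2}$. By \eqref{rel1} for the first solution, the left side equals $-q_1D(a_2',e_2)$. Hence $a_2'$ is a multiple of $a_2$ modulo $q_2$, and we may take $a_2'=\tau'a_2$ with $\tau'\in\Z_p^\times$. Comparing \eqref{rel2} for the two solutions, we get
\[
\tau\tau'(q_2a_2-q_1a_1)\equiv\tau'q_2a_2-\tau q_1a_1\pmod{q_1q_2}.
\]
Taking the determinant with $a_1$ gives $(\tau-1)\det(a_1,a_2)\equiv0\pmod{p^r}$. By \eqref{detbound}, there are at most $p^s$ such $\tau$ modulo $p^r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{spacing}]
Only the triples with $\HH_\gamma\ne0$ remain. Fix $k\ll H$ and $l\ll H^2$ as in Lemma \ref{mult}, and write $\gamma=kh$. Then $h$ is primitive with $|h|\le H/k$, and $\HH_h$ is a multiple of the primitive form $\mathcal F/l$, whose coefficients are $O(H^2/(Q^2l))$. By Lemma \ref{hessian}, there are $O(H^{4+\eps}/(Q^2k^2l))$ choices for $h$.

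The content of $\HH_\gamma$ is $q_1q_2l$. So $h,k,l$ determine $q_1q_2$, and leave $O(Q^\eps)$ choices for $q_1,q_2,\fd$. By Lemma \ref{mult}, the contribution of these triples to $\sum_\fd\mathcal N_\fd(H)/\Nm\fd$ is
\[
\ll(QH)^{O(\eps)}\frac{H^4}{Q^2}\sum_{l\ll H^2}\frac1l\sum_{k\ll H}\frac{(k,l^\infty)}k\ll(QH)^{O(\eps)}\frac{H^4}{Q^2}.
\]
In the last step we used that only $O(H^\eps)$ integers of size $O(H)$ are composed of primes dividing $l$. Renaming $\eps$ completes the proof.
\end{proof}

\section{Estimation of $\Theta$}\label{sec:theta}

We now prove Proposition \ref{L1}. Up to a factor $O(\log^2X)$, we may restrict to those $u$ with
\[
Q\le q<2Q,\qquad B\le1+Y|z|<2B,
\]
where $Q,B\ge1$ are fixed. Since $|z|\le1/(qT^2)$ and $q\ll T^4$, we have
\[
L:=QB/T^4\ll1.
\]
There are $\lessapprox1$ possibilities for the divisor $\fh$ of $\fg$, and we fix it too. Let $\mathcal P$ be the set of pairs $(a,q)$ that occur. By Lemma \ref{short}, we may take $C=Q/(2T^2)$ in \S\ref{sec:spacing}. Also
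\begin{equation}\label{measure}
\#\mathcal P(\fd)\ll Q^3/\Delta^2,\qquad\text{and $z$ lies in a set of measure $O(B^2/Y^2)$.}
\end{equation}
We say that $B$ is \emph{large} if $B>X^{3\eps}$, and \emph{small} otherwise.

By \eqref{wbounds}, the factor $\hat w$ in Lemma \ref{poisson} is negligible unless
\begin{equation}\label{support}
\Bigl|\frac{Xn}{qx}-Xz\Bigr|\le TX^\eps.
\end{equation}
We may therefore restrict to
\begin{equation}\label{nrange}
|n|\le X^{2\eps}QBX_1/Y.
\end{equation}
If $B$ is large, then $|Xz|\asymp BT$, and \eqref{support} implies that
\begin{equation}\label{ball}
x=\frac n{qz}\bigl(1+O(X^\eps/B)\bigr)
\end{equation}
in each component. We call $n$ \emph{low} if $\Nm n\le X_1^4\Delta^2/(QB)^4$, and \emph{high} otherwise. We use \eqref{first} for low $n$ and \eqref{second} for high $n$.

\subsection{The low terms}
Put $M=(QB)^4/\Delta$. By Lemma \ref{box}, the number of low $n\ne0$ satisfying \eqref{nrange} is
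\[
\lessapprox X_1^4\,\Nm\fh\,\min(M^{-1},MY^{-4}).
\]
For each of them, $x$ is confined to a ball of radius $\lessapprox X_1/B$. This follows from \eqref{ball} if $B$ is large, and from the support of $\phi$ if $B$ is small. So there are $\lessapprox1+X_1^4\Nm\fg/(M\Nm\fh)$ values of $x$.

Each pair $(n,x)$ contributes $O(X^4/(T^2X_1^4\Nm\fg))$ to \eqref{first}. Since $X_1^4\ll X^2=T^2Y^2$, the low terms contribute to $\Theta(u)$ an amount
\[
\lessapprox\frac{X^4}{T^2}\min\Bigl(\frac1M,\frac M{Y^4}\Bigr)\Bigl(1+\frac{X^2}M\Bigr)
\ll X^4\min\Bigl(\frac1M,\frac1{Y^2}\Bigr)\le\frac{X^4}{Y^{1/2}M^{3/4}}.
\]
By \eqref{measure}, their contribution to $\int|\Theta|$ is
\[
\lessapprox\frac{B^2}{Y^2}\sum_\fd\frac{Q^3}{\Delta^2}\cdot\frac{X^4\Delta^{3/4}}{Y^{1/2}(QB)^3}\ll\frac{X^4}{Y^{5/2}}=\frac{X^2}T.
\]

\subsection{The zero frequency and truncation}
Put $s_1=mX_1/q$ and $s_2=nX/(qX_1)$. Opening $\hat w$ gives
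\[
I(m,n)=\int w(\mu)\psi(Xz\mu)\int\phi(x)\,\psi(-s_1x-s_2\mu/x)\,d^\times x\,d\mu.
\]
Here $x$ and $\mu$ lie in fixed compact subsets of $K_\infty^\times$. We integrate by parts in $x$.

For $m=0$ we obtain $I(0,n)\ll_AT^{-2}(1+|s_2|)^{-A}$. By Lemma \ref{box}, the terms with $m=0$ contribute to $\Theta(u)$ an amount
\[
\ll\frac{X^4\Delta}{q^4\,\Nm\fh}\cdot\frac1{T^2}\cdot\frac{\Nm\fh}\Delta\Bigl(\frac{qX_1}X\Bigr)^4=\frac{X_1^4}{T^2}\ll\frac{X^2}{T^2}.
\]

If $|s_1|$ exceeds a large constant times $|s_2|$, we obtain $I(m,n)\ll_A(1+|s_1|)^{-A}$. By \eqref{nrange}, $|s_2|\ll X^{2\eps}BT$. So we may restrict to $|m|\le X^{3\eps}QBT/X_1$.

Let $\mathcal I$ be the set of pairs $(m,n)$ that remain, with $m\ne0$ and $n$ high. Given $Q,B,\fh$, this set depends only on $\fd$. For $(m,n)\in\mathcal I$, the product $\nu=mn$ satisfies
\[
0\ne\nu\in\fn:=\fd^2\fh^{-1},\qquad|\nu|\le X^{5\eps}R,\qquad\text{where }R:=\frac{Q^2B^2T}Y=L^2T^3.
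\]
By the divisor bound and the unit theorem, each $\nu$ arises from $\lessapprox1$ pairs.

\subsection{The nonzero frequencies}
Fix $\fd$. Put $\theta=q^2z\in V_\R$, and substitute $x=qn\eta$ to get
\[
I(m,n)=\int\phi(qn\eta/X_1)\,\hat w\bigl(Xq^{-2}(\eta^{-1}-\theta)\bigr)\,\psi(-\nu\eta)\,d^\times\eta.
\]
As $n$ is high, the integrand is supported where $|\eta|\le X^{O(1)}$ and $\Nm\eta\ll B^4/\Delta^2$. If $B$ is small, we let $E$ be this region.

If $B$ is large, then $|\theta|\asymp\vartheta:=Q^2B/Y$. By \eqref{ball}, we may restrict the integral, with negligible error, to
\[
E=\{\theta^{-1}+\eta':|\eta'|\le X^{2\eps}/(B\vartheta)\}.
\]
All the terms vanish after this restriction unless $\vartheta^{-4}\ll B^4/\Delta^2$, so we assume this inequality.

In both cases, $E$ is covered by $\lessapprox1$ boxes of volume $\lessapprox\Delta^{-2}$. Since $\fn^{-1}\subset\fd^{-2}$, Lemma \ref{box} shows that each class modulo $\fn^{-1}$ meets $E$ in $\lessapprox1$ points. Parseval's identity on $K_\infty/\fn^{-1}$ therefore gives, for any $f\in L^2(E)$,
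\begin{equation}\label{parseval}
\sum_{\nu\in\fn}\Bigl|\int_Ef(\eta)\psi(-\nu\eta)\,d\eta\Bigr|^2\lessapprox\frac{\Nm\fh}{\Delta^2}\int_E|f|^2.
\end{equation}

By Fourier inversion on the group $K_\infty^\times$, we write $\phi$ as an integral of unitary characters $\chi$ against a rapidly decreasing function. We may thus replace $\phi$ by one character $\chi$, provided that our bounds depend polynomially on its parameters. Put $\sigma(\nu)=\sum\chi(n)$, the sum being over $(m,n)\in\mathcal I$ with $mn=\nu$. Then $\sigma(\nu)\lessapprox1$. It remains to bound the integral over $u$ of
\begin{equation}\label{dual}
\Bigl|\sum_{\nu}b_\nu(q,\theta)\,\psi(-\nu\bar a/q)\Bigr|,
\end{equation}
where
\[
b_\nu(q,\theta)=\frac{X^4\Delta\,\sigma(\nu)}{Q^4\,\Nm\fh}\,q^{-8it}\int_E\chi(\eta)\,\hat w\bigl(Xq^{-2}(\eta^{-1}-\theta)\bigr)\,\psi(-\nu\eta)\,d^\times\eta.
\]
The inserted factor $q^{-8it}$ does not affect \eqref{dual}. We regard $q$ as a real variable in $b_\nu$.

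The map $\eta\mapsto\eta^{-1}$ has Jacobian $(\Nm\eta)^{-2}$. So by Plancherel's theorem,
\[
\int\bigl|\hat w\bigl(Xq^{-2}(\eta^{-1}-\theta)\bigr)\bigr|^2\frac{d\eta}{(\Nm\eta)^2}=\frac{q^8}{X^4}\|w\|_2^2.
\]
Together with \eqref{parseval} and \eqref{wbounds}, this gives
\begin{equation}\label{bnorm}
\sum_\nu|b_\nu|^2\lessapprox\mathcal B^2,\qquad\mathcal B:=\frac{X^2}{T(\Nm\fh)^{1/2}}.
\end{equation}
Let $\mathcal E$ be the Euler operator on $K_\infty\cong\R^4$. We have $\mathcal Ew=4itw+w_1$, where $w_1$ has bounded support and $\|w_1\|_2\ll T^{-1}$. Also $\mathcal E\hat w=-4\hat w-\widehat{\mathcal Ew}$. It follows that applying $q\,\partial/\partial q$ to $b_\nu$, with $\theta$ fixed, just replaces $w$ by $8w+2w_1$. So \eqref{bnorm} also holds for $q\,\partial b_\nu/\partial q$.

\subsubsection*{From close points to matrices}
Let $(a_1,q_1),(a_2,q_2)\in\mathcal P(\fd)$ and $k\in\fn^{-1}$, and put
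\[
\gamma=q_1q_2\Bigl(\frac{\bar a_1}{q_1}-\frac{\bar a_2}{q_2}+k\Bigr).
\]
Replacing $\bar a_1$ by the equally valid choice $\bar a_1+q_1k$, we have $\gamma=q_2\bar a_1-q_1\bar a_2$. The matrices
\[
M_i=\begin{pmatrix}a_i&(a_i\bar a_i-1)/q_i\\q_i&\bar a_i\end{pmatrix}
\]
have determinant $1$, first column in $\fd$ and second column in $\fd^{-1}$. So $M_2M_1^{-1}$ is integral, has lower left entry $\gamma$, and satisfies \eqref{matrix}. Consequently, for any $\lambda>0$,
\begin{equation}\label{close}
\#\Bigl\{\bigl((a_1,q_1),(a_2,q_2),k\bigr):\Bigl|\frac{\bar a_1}{q_1}-\frac{\bar a_2}{q_2}+k\Bigr|\le\lambda\Bigr\}\le\mathcal N_\fd(4Q^2\lambda).
\end{equation}
Let $H$ be a large constant times $BQ^2/R=T^5/B$. Since $B\ll T^4$, we have $H\ge1$. We apply Lemma \ref{sieve} with $X^{5\eps}R$ in place of $R$.

\subsubsection*{Small $B$}
Fix $\theta$. Take $\Omega=\mathcal P(\fd)$ with counting measure, $\xi=\bar a/q$ and $\tau=q/Q-1$. By \eqref{close}, $\mathcal C\le\mathcal N_\fd(H)$. As $B\lessapprox1$, we may write this as
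\begin{equation}\label{Cbound}
\mathcal C\lessapprox B^{-2}\mathcal N_\fd(H).
\end{equation}

\subsubsection*{Large $B$}
Cover the range of $\theta$ by disjoint squares of side $\vartheta/T$, and fix one square $P$. Put $\tilde b_\nu=\chi(\theta)\psi(\nu/\theta)b_\nu$. In the variable $\eta'=\eta-\theta^{-1}$, the integral in $\tilde b_\nu$ is
\[
\int_{|\eta'|\le X^{2\eps}/(B\vartheta)}\chi(1+\theta\eta')\,\hat w\Bigl(-\frac X{q^2}\frac{\theta^2\eta'}{1+\theta\eta'}\Bigr)\,\psi(-\nu\eta')\,\frac{\Nm\theta}{\Nm(1+\theta\eta')}\,d\eta'.
\]
The domain is independent of $\theta$, and on it $|\theta\eta'|\ll X^{-\eps}$. The argument of $\hat w$ is $\lessapprox T$ there, and so are its derivatives of order at most two with respect to $\theta/\vartheta$. Since $w$ has bounded support, each partial derivative of $\hat w$ has $L^2$ norm $O(T^{-1})$. The same is true for $w_1$. Hence the proof of \eqref{bnorm} applies to all the derivatives of $\tilde b_\nu$ required in Lemma \ref{sieve}, when $[Q,2Q]\times P$ is rescaled to the unit cube.

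Take $\Omega=\mathcal P(\fd)\times P$, with the uniform probability measure on $P$, and take $\xi=\bar a/q+\theta^{-1}$. Note that $\vartheta^{-1}=BT/R$, and that for $\theta,\theta'\in P$,
\[
|\theta^{-1}-\theta'^{-1}|\asymp|\theta-\theta'|/\vartheta^2\ll B/R.
\]
So the triples that contribute to $\mathcal C$ are counted by \eqref{close} with $\lambda\ll B/R$. Given such a triple and $\theta'$, the point $\theta^{-1}$ must lie in a ball of radius $1/R$. This confines $\theta$ to a set of diameter $O(\vartheta/(BT))$, which has probability $O(B^{-2})$. Thus \eqref{Cbound} holds in this case too.

\subsubsection*{Conclusion}
We have $du=q^{-4}d\theta$, and $\theta$ ranges over a set of area $O(Q^4B^2/Y^2)$. By Lemma \ref{sieve}, \eqref{bnorm} and \eqref{Cbound}, the pairs in $\mathcal P(\fd)$ contribute to the integral of \eqref{dual} an amount
\[
\lessapprox\frac{B^2}{Y^2}\,\mathcal B\Bigl(\frac{R^4\,\Nm\fh}{\Delta^2}\cdot\frac{\mathcal N_\fd(H)}{B^2}\Bigr)^{1/2}
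=\frac{X^2}T\cdot\frac{BR^2}{Y^2}\cdot\frac{\mathcal N_\fd(H)^{1/2}}\Delta.
\]
Since $\Delta<2Q$, we have $\sum_\fd1/\Delta\lessapprox1$. By Cauchy--Schwarz and Proposition \ref{spacing},
\[
\sum_\fd\frac{\mathcal N_\fd(H)^{1/2}}\Delta\lessapprox Q^{3/2}+T(QH)^{1/2}+\frac{H^2}Q.
\]
Finally we substitute $Q=LT^4/B$, $R=L^2T^3$, $H\asymp T^5/B$ and $Y=T^6$. The total is
\[
\lessapprox\frac{X^2}T\bigl(L^{11/2}B^{-1/2}+L^{9/2}T^{-1/2}+L^3\bigr)\ll\frac{X^2}T.
\]
This proves Proposition \ref{L1}.\qed

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

Let $d_K(\fa)$ be the number of ideal divisors of $\fa$, taken to be $0$ if $\fa$ is not integral. We first evaluate the sum of $d_K(c\fg^{-1})$ over $c\in V$, and then express $d(\Nm c)$ in terms of these functions.

\subsection{Divisor sums over $K$}
For squarefree $\fg$ put
\[
Z_\fg(s)=(\Nm\fg)^{-s/2}\sum_\fa\frac1{\iota(\fa\fg)(\Nm\fa)^s}.
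\]
This has an Euler product over the rational primes. Minkowski's theorem gives $\iota(\fa)\gg(\Nm\fa)^{1/2}$. By Lemma \ref{cyclic}, $\iota(\fa)=p$ if $\Nm\fa=p$, and $\iota(\fa)\ge p^2$ if $\Nm\fa$ is a higher power of $p$.

Suppose that $-1/8\le\Re s\le1$. For $p\nmid\Nm\fg$, the Euler factor of $Z_\fg(s)/\zeta_K(1+s)$ is $1+O(p^{-3/2})$. For $p\mid\Nm\fg$, it is $O(p^{-7/16})$. Hence this quotient is holomorphic and bounded in the strip, uniformly in $\fg$. Define
\[
R_\fg(y)=\res_{s=0}\frac2s\,y^{s/2}Z_\fg(s),\qquad\text{so that }R_\fg(y)\ll1+|\log y|.
\]

\begin{proposition}\label{dK}
Uniformly for $X\ge1$ and squarefree $\fg$,
\[
\sum_{\substack{c\in V\\0<\Nm c\le X^4}}d_K(c\fg^{-1})=\int_{\substack{v\in V_\R\\\Nm v\le X^4}}R_\fg(\Nm v)\,dv+O(X^{13/7+\eps}).
\]
\end{proposition}
\begin{proof}
Fix a smooth function $\Psi$ on $(0,\infty)$ with $\Psi(\xi)+\Psi(1/\xi)=1$, and with $\Psi(\xi)=0$ for $\xi\ge2$. Then
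\begin{equation}\label{hyperbola}
d_K(c\fg^{-1})=2\sum_{\fa:\ c\in\fa\fg}\Psi\bigl(\Nm\fa\sqrt{\Nm\fg/\Nm c}\bigr).
\end{equation}
The Mellin transform of $\Psi$ is odd and decays rapidly in vertical strips. Its only pole is at $0$, where it is $1/s+O(|s|)$. Moving the contour to $\Re s=-1/8$ gives
\begin{equation}\label{Mg}
M_\fg(y):=2\sum_\fa\frac{\Psi(\Nm\fa\sqrt{\Nm\fg/y})}{\iota(\fa\fg)}=R_\fg(y)+O(y^{-1/16}).
\end{equation}

Choose $\phi\in C_c^\infty(K_\infty^\times)$ with $\sum_{k\in\Z}\sum_{\epsilon\in\OO^\times}\phi(\epsilon x/2^k)=1$ for all $x\in K_\infty^\times$. Choose $W_0\in C_c^\infty(V_\R\setminus\{0\})$ equal to $1$ for $1/16\le\Nm v\le1$. The function $\phi$ converts the sum over $\fa$ in \eqref{hyperbola} into a sum over generators $x$ of size $X_1=2^k$. We apply Theorem \ref{thm2} with
\[
\Phi(x,v)=\phi(x)W_0(v)\,\Psi\bigl(X_1^4X^{-2}\,\Nm x\sqrt{\Nm\fg/\Nm v}\bigr).
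\]
These functions have uniformly bounded derivatives, and only the scales $1\ll X_1\ll X^{1/2}$ contribute. For $|t|\le T=X^{1/7}$ we obtain
\begin{multline}\label{twisted}
\sum_{0\neq c\in V}d_K(c\fg^{-1})\,W_0(c/X)\Bigl(\frac{\Nm c}{X^4}\Bigr)^{it}\\
=\int_{V_\R}M_\fg(\Nm v)\,W_0(v/X)\Bigl(\frac{\Nm v}{X^4}\Bigr)^{it}dv+O(X^{13/7+\eps}).
\end{multline}

By the truncated Perron formula,
\[
\mathbf 1_{1/16<y\le1}=\int_{-T}^T\frac{16^{it}-1}{2\pi it}\,y^{it}\,dt+O\Bigl(\frac1{1+T|\log y|}+\frac1{1+T|\log16y|}\Bigr).
\]
The kernel has $L^1$ norm $O(\log 2T)$. For $0<\lambda\ll1$, the number of $c\in V$ with $|\log(\Nm c/X^4)|\le\lambda$ is $O(\lambda X^2+X)$, and likewise at the other endpoint. By the divisor bound, the error in Perron's formula therefore contributes $O(X^{2+\eps}/T)$ to the sum, and the same holds for the integral.

Integrating \eqref{twisted} against the kernel and using \eqref{Mg} gives the required formula for the range $X^4/16<\Nm c\le X^4$. We sum this over the scales $X/2^k\ge1$.
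\end{proof}

\subsection{Passage to rational divisors}
Put $\tau_s(n)=\sum_{ab=n}(a/b)^{s/2}$. Define $\tau^K_s$ on ideals in the same way, using norms. Both functions are even in $s$, and we set them equal to $0$ at nonintegral arguments. They satisfy the Hecke relation
\[
\tau_s(mn)=\sum_{e\mid\gcd(m,n)}\mu(e)\tau_s(m/e)\tau_s(n/e)
\]
and its analogue for ideals.

\begin{lemma}\label{identity}
There are even entire functions $\lambda_s(J,\fg)\ll J^{2|\Re s|+\eps}$ of $s$ such that, for all nonzero $c\in V$,
\[
\tau_s(\Nm c)=\sum_{J\ge1}\ \sum_{\substack{\fg\mid J\\\fg\text{ squarefree}}}\lambda_s(J,\fg)\,\tau_s^K\Bigl(\frac c{J\fg}\Bigr).
\]
\end{lemma}
\begin{proof}
Write $c=jc_0$ with $c_0$ primitive. The Hecke relation and Lemma \ref{cyclic} give
\[
\tau_s(\Nm c)=\sum_{\fe:\ \Nm\fe\mid j}\mu(\Nm\fe)\,\tau_s(j^4/\Nm\fe)\,\tau_s^K(c_0/\fe).
\]
Now sum over all $j\mid c$, detecting the primitivity of $c/j$ by $\sum_{h\mid c/j}\mu(h)$. Put $J=jh$ and $c=Jc_1$. The ideal $\fe$ is squarefree. So $\fe=\fe_1\fe_2$, where $\fe_1\mid h$ and $\fe_2$ is coprime to $h$. By the Hecke relation for ideals,
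\[
\tau_s^K\Bigl(\frac{hc_1}\fe\Bigr)=\sum_{\mathfrak f\mid h/\fe_1}\mu_K(\mathfrak f)\,\tau_s^K\Bigl(\frac h{\fe_1\mathfrak f}\Bigr)\tau_s^K\Bigl(\frac{c_1}{\fe_2\mathfrak f}\Bigr).
\]
In each nonzero term, $\fg=\fe_2\mathfrak f$ is squarefree and divides $J$. Collecting the terms with given $J$ and $\fg$, and using the divisor bound, proves the lemma.
\end{proof}

Let $X=N^{1/4}$. Apply Lemma \ref{identity} with $s=0$, and then apply Proposition \ref{dK} with $X/J$ in place of $X$, for each $J\le X$. The errors are summable over $J$, since $13/7>1$. The main terms can be extended to all $J$ at a cost $O(X^{1+\eps})$. Hence
\begin{equation}\label{almost}
\sum_{0<\Nm c\le N}d(\Nm c)=\int_{\Nm v\le N}\ \sum_{J,\fg}\frac{\lambda_0(J,\fg)}{J^2}\,R_\fg\Bigl(\frac{\Nm v}{J^4}\Bigr)\,dv+O(N^{13/28+\eps}).
\end{equation}

It remains to identify the integrand. For $0<s<1/8$, multiplying the identity of Lemma \ref{identity} by $(\Nm c)^{-s/2}$ gives
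\[
\sum_{q\mid\Nm c}q^{-s}=\sum_{J,\fg}\lambda_s(J,\fg)\,(J^4\Nm\fg)^{-s/2}\sum_{\fa:\ c\in J\fg\fa}(\Nm\fa)^{-s}.
\]
Average this over $0<|c|\le X'$ and let $X'\to\infty$. By the divisor bound, the terms in which $q$, $J$ or $\Nm\fa$ exceeds $X'^{1/10}$ contribute $o(1)$. The other terms are periodic in $c$, with period at most $X'^{1/2}$. We may therefore average term by term, and we obtain
\[
Z(s)=\sum_{J,\fg}\lambda_s(J,\fg)\,J^{-2-2s}Z_\fg(s).
\]
After multiplication by $s$, the series converges uniformly for $|s|\le1/8$.

Since $\lambda_s=\lambda_0+O(|s|^2)$, and $Z_\fg(s)/s$ has at most a double pole at $0$, we conclude that
\[
\sum_{J,\fg}\frac{\lambda_0(J,\fg)}{J^2}R_\fg\Bigl(\frac y{J^4}\Bigr)=\res_{s=0}\frac2s\,y^{s/2}Z(s)=c_{-1}\log y+2c_0.
\]
The region $\Nm v\le y$ has area $\kappa y^{1/2}$. The integral in \eqref{almost} is thus $\kappa N^{1/2}(c_{-1}\log N-2c_{-1}+2c_0)$, which proves Theorem \ref{thm1}.\qed

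\end{document}
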